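# Strict potentialism in a single mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linnebo's bimodal plural mirroring theorem embeds an intuitionistic plural logic in a classical plural logic with two modalities. It also says that the embedding becomes a faithful one of classical basic plural logic when the modalities coincide. The existing proof removes one modality at a time and draws on several earlier mirroring theorems. I give a direct proof, which needs two short lemmas about the translation and one model. The proof also suggests a counterexample, which answers Linnebo's question of whether the intuitionistic embedding is faithful. It is not.

## 1 Introduction

Zermelo (1930) ends his study of the cumulative hierarchy by observing that what is too large to be a set in one model is an ordinary set in the next. There are two ways to talk about such an open-ended series. We may stand at one stage, where every condition picks out a plurality, and use modal operators to speak of later stages. Or we may quantify across all the stages at once, and concede that some conditions pick out no plurality. A *mirroring theorem* compares the inferences available in these two idioms.

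For a *strict potentialist* (Linnebo and Shapiro 2019), truths as well as objects become available in stages. Linnebo (2026a) therefore uses two modalities, G for generating objects and D for determining truths. His bimodal plural mirroring theorem (Theorem 7 there) relates the resulting logic to plural logics with no modalities at all.

His proof factors the translation through systems with one modality. It uses the mirroring theorem for the Gödel translation (Gödel 1933; Rasiowa and Sikorski 1953) and a bimodal extension of potentialist mirroring (Linnebo 2013). It also uses a lemma on composing the translations, and the plural mirroring theorem of Linnebo (2026b).

My aim is to show that none of these is needed. The work divides as follows.

| *task* | *tool* |
|---|---|
| rules of logic | translations satisfy $\Diamond_G A\to\Box_D A$ (Lemma 1) |
| plural axioms | translation commutes with bounded quantifiers (Lemma 2) |
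| faithfulness | pluralities can serve as worlds (Lemma 3) |

The main saving is that the plural axioms need no separate modal arguments. Once they are written without negated schematic letters, one argument covers all of them except extensionality, which is immediate. The only results I import for the main theorem are the soundness of Kripke semantics and the completeness of classical first-order logic.

The ingredients have precedents. Lemma 1 merges the persistence of Gödel translations with the stability lemma of Linnebo (2013). Moving a box past a bounded quantifier is how Linnebo (2026a) treats omniscience. The idea of letting pluralities act as worlds is also his: Lemma 3 is a semantic form of the reverse translation of Linnebo (2026b), as described in the appendix of Linnebo (2026a). Button (2021) uses levels of sets in a similar way.

I review the logics in §2 and prove the theorem in §3. In §4, I answer the question about faithfulness. An appendix derives the companion results on systems with one modality.

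## 2 The logics: a review

### 2.1 Plural logic

The language $\mathcal L$ is relational, with singular variables $x,y,\dots$ and plural variables $xx,yy,\dots$. Its atomic formulas are $x=y$, $x\prec yy$, and any non-logical predications. We define $\neg\varphi$ as $\varphi\to\bot$, and $xx\preccurlyeq yy$ as $(\forall x\prec xx)\,x\prec yy$.

I use $v$ for a variable of either sort. A *bounded quantifier* is $(\forall v:R)$ or $(\exists v:R)$, where $R$ is $v\prec aa$ or $v\preccurlyeq aa$, according to the sort of $v$.

*Minimal Plural Logic* has the usual rules for identity and both sorts of quantifier, together with

$$xx\preccurlyeq yy\wedge yy\preccurlyeq xx\to(P(xx)\to P(yy))\tag{Ext}$$

$$H_\psi\to\exists zz\,(\forall x\prec xx)(\exists!y\prec zz)\,\psi(x,y)\tag{Choice}$$

Here $P$ is atomic; extensionality for all of $\mathcal L$ follows by induction. The hypothesis $H_\psi$ is

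$$(\forall x\prec xx)(\exists y\prec yy)\,\psi(x,y)\ \wedge\ \forall x\forall x'\forall y\,(\psi(x,y)\wedge\psi(x',y)\to x=x').$$

*Basic Plural Logic*, BPL, is classical and adds four existence principles. There is an empty plurality (Empty), any object can be adjoined to any plurality (Adj),[^1] any two pluralities have a union (Union), and

$$\exists zz\,\forall x\,(x\prec zz\leftrightarrow x\prec aa\wedge\varphi).\tag{Sep}$$

Its intuitionistic counterpart, I-BPL, asserts (Sep) only under the hypothesis $(\forall x\prec aa)(\varphi\vee\neg\varphi)$. It also has

$$x\prec yy\vee\neg\,x\prec yy\tag{Dec}$$

$$(\forall v:R)(\varphi\vee\neg\varphi)\to(\exists v:R)\varphi\vee\neg(\exists v:R)\varphi\tag{Omni}$$

Thus BPL is I-BPL plus excluded middle.

### 2.2 The bimodal logic

BM-FOL is classical first-order logic with S4 for $\Box_D$, S4.2 for $\Box_G$, and

$$\Box_DA\to\Box_GA\tag{Subsump}$$

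$$\Diamond_G\Box_DA\to\Box_D\Diamond_GA\tag{Mixed.2}$$

$$\Diamond_GP\to\Box_GP\quad\text{for atomic }P\tag{G-Stb}$$

As usual, the Converse Barcan Formula is derivable. Necessitation applies only to theorems.

BM-TPL adds Minimal Plural Logic, unrestricted comprehension $\exists zz\,\forall x\,(x\prec zz\leftrightarrow A)$, and, for each of the two boxes, the rigidity axioms

$$P\to\Box P,\qquad\neg P\to\Box\neg P\qquad\text{for }P\text{ of the form }x\prec yy\text{ or }x=y\tag{Stb}$$

$$(\forall v:R)\Box A\to\Box(\forall v:R)A\tag{InExt}$$

The schemes include modal instances.[^2] In particular, (Choice) and (Sep) are available for modal formulas. *Reverse Subsumption* is the further scheme $\Box_GA\to\Box_DA$.

### 2.3 The translation

The translation $*$ commutes with $\bot$, $\wedge$ and $\vee$. Its other clauses are:

$$
\begin{aligned}
P^*&=\Box_DP\quad(P\text{ atomic}) & (\varphi\to\psi)^*&=\Box_D(\varphi^*\to\psi^*)\\
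(\forall v\,\varphi)^*&=\Box_D\forall v\,\varphi^* & (\exists v\,\varphi)^*&=\Diamond_G\exists v\,\varphi^*
\end{aligned}
$$

## 3 Plural bimodal mirroring

### 3.1 The essentials

**Theorem 1 (Linnebo).**

(a) If $\Gamma\vdash\varphi$ in I-BPL, then $\Gamma^*\vdash\varphi^*$ in BM-TPL.

(b) $\Gamma\vdash\varphi$ in BPL if and only if $\Gamma^*\vdash\varphi^*$ in BM-TPL plus Reverse Subsumption.

Call a formula $A$ *settled* if $\Diamond_GA\to\Box_DA$ is a theorem. By T and (Subsump), the formulas $\Diamond_GA$, $A$, $\Box_GA$ and $\Box_DA$ are then provably equivalent.

**Lemma 1.** Every $\varphi^*$ is settled.

*Proof.* Note first that $\Box_DB$ is settled whenever $\Diamond_GB\to B$ is a theorem, since

$$\Diamond_G\Box_DB\to\Box_D\Diamond_GB\to\Box_DB\to\Box_D\Box_DB.$$

We now argue by induction. Let $A$ and $A'$ be settled. The observation covers three clauses:

- For atomic $B$, use (G-Stb).
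- For $B=A\to A'$, assume $\Diamond_GB$ and $A$. Then $\Box_GA$, so $\Diamond_GA'$, so $A'$.
- For $B=\forall v\,A$, we have $\Diamond_GB\to\Diamond_GA\to A$. Now generalize on $v$.

For the existential clause, $A\to\Box_DA$ gives $\exists v\,A\to\Box_D\exists v\,A$. Hence

$$\Diamond_G\Diamond_G\exists v\,A\to\Diamond_G\exists v\,A\to\Diamond_G\Box_D\exists v\,A\to\Box_D\Diamond_G\exists v\,A.$$

Finally, $\bot$, $A\wedge A'$ and $A\vee A'$ are settled in any normal modal logic in which $A$ and $A'$ are. ⊣

**Lemma 2.** Up to equivalence in BM-TPL, the translation fixes $x\prec yy$, $x=y$, their negations, and $xx\preccurlyeq yy$. It also commutes with all bounded quantifiers.

*Proof.* The claims about $x\prec yy$, $x=y$ and their negations follow from (Stb) and T.

Suppose that the bound $R$ is equivalent to $R^*$, and let $A=\varphi^*$. By Lemma 1 and (InExt), the latter contraposed in the second line, we have

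$$(\forall v:R)A\to(\forall v:R)\Box_DA\to\Box_D(\forall v:R)A\to\Box_D\forall v\,\Box_D(R\to A),$$

$$\Diamond_G(\exists v:R)A\to(\exists v:R)\Diamond_GA\to(\exists v:R)A.$$

The last step of the first line uses 4 and the Converse Barcan Formula. In each line the last formula implies the first, by T. So $*$ commutes with quantifiers bounded by $R$.

This applies to the bound $x\prec aa$. It follows that $*$ fixes $xx\preccurlyeq aa$, and so it applies to that bound too. ⊣

### 3.2 The embedding

*Proof of Theorem 1(a).* We use induction on natural deduction derivations.

*The rules.* By Lemma 1, $\Gamma^*\vdash A$ implies $\Gamma^*\vdash\Box_DA$. This handles the introduction of $\to$ and $\forall$. Their elimination, and the introduction of $\exists$, use only T. The rules for $\bot$, $\wedge$ and $\vee$ are unchanged. The formula $(x=x)^*$ follows by necessitation, and Leibniz's law is preserved because $(x=y)^*$ implies $x=y$.

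For the elimination of $\exists$, suppose $\Gamma^*,\varphi^*\vdash\psi^*$, with $v$ not free in $\Gamma$ or $\psi$. Then $\Gamma^*\vdash\Box_D(\exists v\,\varphi^*\to\psi^*)$. By (Subsump), $\Gamma^*\vdash\Diamond_G\exists v\,\varphi^*\to\Diamond_G\psi^*$. Since $\psi^*$ is settled, we may drop the last diamond.

*Extensionality.* By Lemmas 1 and 2, the translated antecedent of (Ext) implies $\Box_D(xx\preccurlyeq yy\wedge yy\preccurlyeq xx)$. The necessitation of (Ext) then gives $\Box_D(\Box_DP(xx)\to\Box_DP(yy))$, as required.

*The other axioms.* Consider the following forms, where $\varphi$, $\chi$ and $\psi$ are arbitrary.

| *axiom* | *form* |
|---|---|
| Dec | $x\prec yy\vee\neg\,x\prec yy$ |
| Omni | $(\forall v:R)(\varphi\vee\chi)\to(\exists v:R)\varphi\vee(\forall v:R)\chi$ |
| Empty | $\exists zz\,(\forall x\prec zz)\bot$ |
| Adj | $\exists zz\,[\,y\prec zz\wedge xx\preccurlyeq zz\wedge(\forall x\prec zz)(x\prec xx\vee x=y)\,]$ |
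| Union | $\exists zz\,[\,xx\preccurlyeq zz\wedge yy\preccurlyeq zz\wedge(\forall x\prec zz)(x\prec xx\vee x\prec yy)\,]$ |
| Sep | $(\forall x\prec aa)(\varphi\vee\chi)\to\exists zz\,[\,(\forall x\prec zz)(x\prec aa\wedge\varphi)\wedge(\forall x\prec aa)(x\prec zz\vee\chi)\,]$ |
| Choice | $H_\psi\to\exists zz\,(\forall x\prec xx)(\exists y\prec zz)\,[\,\psi(x,y)\wedge(\forall y'\prec zz)(y'=y\vee(\exists x'\prec xx)(x'\neq x\wedge\psi(x',y')))\,]$ |

With $\chi=\neg\varphi$, each form intuitionistically implies the corresponding axiom of I-BPL. In the last row, $H_\psi$ shows that the second disjunct is incompatible with $\psi(x,y')$, which gives uniqueness. As the rules are preserved, it suffices to prove the translations of the forms.

Each form is itself a theorem of BM-TPL, whatever modal formulas replace $\varphi$, $\chi$ and $\psi$. For Sep, take the members of $aa$ that satisfy $\varphi$. For Choice, take the plurality given by (Choice) and discard the members to which no member of $xx$ bears $\psi$. The other rows are immediate.

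Now write a form as $H\to\exists zz\,C$, where $H$ or the quantifier may be absent. Let $H'$ and $C'$ result from replacing $\varphi,\chi,\psi$ by $\varphi^*,\chi^*,\psi^*$. Lemma 2 gives $C^*\leftrightarrow C'$. It also gives $H^*\to H'$, except for the second conjunct of $H_\psi$, where T does so. We have just seen that $H'\to\exists zz\,C'$ is a theorem. By T and necessitation, so is

$$\Box_D(H^*\to\Diamond_G\exists zz\,C^*),$$

which is the translation of the form. ⊣

### 3.3 Adding Reverse Subsumption

A *model* of BPL is a two-sorted first-order structure satisfying its axioms. Our Kripke models have increasing domains, and a formula is evaluated at a world only for parameters present there.

**Lemma 3.** Let $M$ be a model of BPL. There is a Kripke model of BM-TPL plus Reverse Subsumption such that:

(i) any finitely many objects and pluralities of $M$ are present together at some world;

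(ii) for every world $a$ and all parameters present at $a$, we have $a\models\varphi^*$ iff $M\models\varphi$.

*Proof.* The worlds are the non-empty pluralities of $M$. Present at $a$ are its members and its subpluralities. Both accessibility relations are $\preccurlyeq$, and atomic formulas are evaluated as in $M$. By (Adj) and (Union), any finitely many objects and pluralities are present together at some extension of any given world. This gives (i).

The frame is a directed preorder, so S4.2, (Mixed.2) and both subsumption schemes hold. The stability axioms hold because atomic facts never vary. If a plurality is present at $a$, so are all its members and subpluralities. Hence $\preccurlyeq$ is evaluated as in $M$, and (Ext) and (InExt) hold.

For each modal formula $A$, the relation $a\models A$ is defined in $M$ by a formula $[A]_a$. To obtain it, bound the quantifiers by $a$ and put $[\Box B]_a=(\forall b\succcurlyeq a)[B]_b$. So (Sep), applied to $a$ and $[A]_a$, gives unrestricted comprehension at $a$. For (Choice) at $a$, apply (Choice) in $M$ to $x\prec a\wedge y\prec a\wedge[\psi(x,y)]_a$, and intersect the result with $a$.

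We prove (ii) by induction. Truth in $M$ does not depend on $a$, so the boxes before atoms and conditionals have no effect. The prefixes $\Box_D\forall v$ and $\Diamond_G\exists v$ range over everything of the relevant sort in $M$, since each such thing is present at an extension of $a$. ⊣

*Proof of Theorem 1(b).* With Reverse Subsumption, Lemma 1 gives $\Diamond_D\varphi^*\to\varphi^*$. So $\varphi^*\vee\Box_D\neg\varphi^*$ is a theorem, and this is the translation of excluded middle. The proof of (a) therefore extends to BPL.

For the converse we may take $\Gamma$ to be finite. If $\Gamma\nvdash\varphi$ in BPL, completeness gives a model $M$ and an assignment that verify $\Gamma$ and falsify $\varphi$. By Lemma 3, some world verifies $\Gamma^*$ and falsifies $\varphi^*$. ⊣

This completes the proof of the main theorem.

### 3.4 The first-order case

Linnebo's Theorem 4 is a by-product.

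**Corollary.** The translation $*$ faithfully embeds intuitionistic first-order logic in BM-FOL. With Reverse Subsumption, it faithfully embeds classical first-order logic.

*Proof.* Lemma 1, and the treatment of the rules and of excluded middle, used no plural axioms. This gives both embeddings.

An intuitionistically underivable sequent fails at a node of some Kripke model (Kripke 1965). Following Linnebo (2026a, §6), use the order of that model for D and the identity relation for G. Then BM-FOL holds, and the clauses for $*$ are the forcing clauses. In the classical case, use a countermodel with one world. ⊣

## 4 The question of faithfulness

Linnebo asks whether the converse of Theorem 1(a) holds. Our proof never used the assumption that $\chi$ is $\neg\varphi$, and this shows where to look for a counterexample.

**Theorem 2.** Suppose $\mathcal L$ has a monadic predicate $P$ of objects. Then I-BPL does not prove

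$$(\forall x\prec aa)(Pb\vee Px)\to(\exists x\prec aa)Pb\vee(\forall x\prec aa)Px,\tag{†}$$

although BM-TPL proves its translation.

*Proof.* The formula is an instance of the Omni row of the table, so its translation is provable. We refute it in an intuitionistic Kripke model of I-BPL, using a permutation argument in the style of Fraenkel and Mostowski.

The stages are $0<1<2<\cdots$. The objects at stage $n$ form the set $D_n=\{k\in\mathbb Z:k\le n\}$. The pluralities at $n$ are the sets $X\subseteq\mathbb Z$ such that $X$ or $\mathbb Z\setminus X$ is a finite subset of $D_n$. Call that finite set the *support* of $X$. Membership and identity are the real ones. Let $n\Vdash Pk$ iff $k<n$, and let any other predicates be empty.

Take $b=0$ and $aa=\mathbb Z\setminus\{0\}$. Stage 0 forces the antecedent of (†), since its members of $aa$ satisfy $P$ and all later stages force $Pb$. It does not force $Pb$. Nor does it force $(\forall x\prec aa)Px$, since $1\nVdash P1$. So (†) fails.

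It remains to check the axioms. (Ext), (Dec), (Empty), (Adj) and (Union) are clear, and $\preccurlyeq$ is inclusion. Say that a formula holds *eventually* if some stage forces it. We need two facts.

1. Eventual truth is invariant under permutations of $\mathbb Z$ that move finitely many points. Indeed, such a permutation is an automorphism of the model from some stage on.
2. If $n\Vdash\varphi\vee\neg\varphi$, then $n\Vdash\varphi$ iff $\varphi$ holds eventually.

Suppose $n$ forces the hypothesis of one of the remaining axioms. Let $F\subseteq D_n$ be a finite set containing its singular parameters and the supports of its plural parameters. A permutation that fixes $F$ pointwise fixes all the parameters.

*Omni.* If no $v$ satisfying $R$ eventually satisfies $\varphi$, then $n\Vdash\neg(\exists v:R)\varphi$. Otherwise, take such a $v$. Since $D_n\setminus F$ is infinite, a permutation that fixes $F$ and moves finitely many points carries $v$, or its support, into $D_n$. By facts 1 and 2, the image is a witness at $n$.

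*Sep.* Let $Z$ consist of the members of $aa$ that eventually satisfy $\varphi$. By fact 1, $Z$ contains all or none of $\mathbb Z\setminus F$, so it is a plurality at $n$. By fact 2, it is the required one.

*Choice.* For each $k\in xx$, choose $y_k$ at stage $\max(n,k)$ such that this stage forces $\psi(k,y_k)$. If $k\notin F$, then $y_k=k$. Otherwise, transposing $k$ with some $k'\notin F\cup\{k,y_k\}$ would make $\psi(k',y_k)$ hold eventually, contrary to $H_\psi$.

So $Z=\{y_k:k\in xx\}$ differs from $xx$ at only finitely many points, all in $D_n$, and is a plurality at $n$. At every stage from $n$ on, it supplies a witness for each member of $xx$ present there. The witness is unique, because $\psi(k,y_{k'})$ and $\psi(k',y_{k'})$ together imply $k=k'$. ⊣

## 5 Concluding summary

Both modalities can be removed in one step. Translated formulas are settled, which takes care of the rules. The translation commutes with bounded quantifiers, which takes care of the plural axioms. When the modalities coincide, the pluralities of a model provide the worlds needed for faithfulness. When they are kept apart, faithfulness fails, since the bimodal theory also validates a constant domain principle for each plurality.

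## Appendix: The full story

Nothing above depends on this appendix, which derives Linnebo's Theorem 8 from the same arguments.

S4-BPL is BPL with S4 and the rigidity axioms. S4.2-I-BPL is I-BPL with stable atoms, the rigidity axioms, and intuitionistic S4.2 (cf. Simpson 1994). The last has necessitation, K for $\Box$, T and 4 for both operators, .2, and

$$\Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi),\qquad\neg\Diamond\bot,$$

$$\Diamond(\varphi\vee\psi)\to\Diamond\varphi\vee\Diamond\psi,\qquad(\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi).$$

In both systems the schemes include modal instances.

One convention is needed. I take inextendability in S4.2-I-BPL to include the dual form $\Diamond(\exists v:R)\varphi\to(\exists v:R)\Diamond\varphi$. Linnebo displays only the box form, which is classically equivalent. I use the dual to interpret (Choice) in this system, and I do not claim that it can be avoided.

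The Gödel translation $g$ is like $*$ but leaves $\exists$ unmodalized. It sends $\Box\varphi$ to $\Box_D\varphi^g$ and $\Diamond\varphi$ to $\Diamond_G\varphi^g$. The potentialist translation $\varphi^\Diamond$ replaces $\forall$ by $\Box_G\forall$, $\exists$ by $\Diamond_G\exists$, and $\Box$ by $\Box_D$. Subscripts are dropped when the target has one modality.

**Theorem 3 (Linnebo).**

(a) The potentialist translation faithfully interprets I-BPL in S4.2-I-BPL, and S4-BPL in BM-TPL.

(b) The translation $g$ embeds I-BPL in S4-BPL.

(c) The translation $g$ embeds S4.2-I-BPL in BM-TPL, but not faithfully.

*Proof.* The argument of §§3.1–3.2 uses only the comprehension of BPL. It also tolerates extra operators in the source language, provided their translations are settled. We apply it under two readings.

- *First reading:* erase the G-operators. Then $*$ is $g$, and "settled" means that $A\to\Box_DA$ is provable.
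- *Second reading:* read D as G. Then "settled" means G-stable. The boxes before atoms and conditionals are redundant, so $*$ is equivalent to the potentialist translation.

*Part (b).* This is the first reading.

*Part (c).* On the first reading, $\Box_D\varphi^g$ is settled by 4, and $\Diamond_G\varphi^g$ by (Mixed.2). So only the modal principles remain. As $(\Box\varphi)^g$ is equivalent to $\varphi^g$, we may delete $\Box$ from them. What is left is trivial, or follows from

$$(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi),\qquad\neg\Diamond\bot,\qquad\Diamond(\varphi\vee\psi)\to\Diamond\varphi\vee\Diamond\psi,$$

$$\varphi\to\Diamond\varphi,\qquad\Diamond\Diamond\varphi\to\Diamond\varphi,\qquad\Diamond P\to P\ \ (P\text{ atomic}),$$

and dual inextendability. The translations of these follow from (Subsump), S4 for G, the atomic case of Lemma 1, and (InExt) for G.

Now let $\sigma$ be $\forall x\forall y\,x=y$. The translation of $\sigma\to\Box\sigma$ is a theorem. But the formula fails at a singleton world in the model of Lemma 3 when $M$ has two objects, and that model satisfies S4.2-I-BPL.

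*Part (a), first pair.* Use the second reading. Lemmas 1 and 2, and the treatment of the rules and of (Ext), are valid in S4.2-I-BPL. Here the last displayed axiom of intuitionistic S4.2 makes boxes before conditionals redundant.

With $\chi=\neg\varphi$, every row of the table except Choice is a theorem of S4.2-I-BPL, so the argument of §3.2 applies to these rows. The translation now also commutes with $\to$. Hence the translation of (Choice) follows by Lemma 2 from (Choice) for $\psi^\Diamond$.

For faithfulness, delete all modal operators. This turns proofs in S4.2-I-BPL into proofs in I-BPL, and $\varphi^\Diamond$ into $\varphi$.

*Part (a), second pair.* If $A$ is G-stable, so is $\Box_DA$, by the observation that opens the proof of Lemma 1. So the second reading handles the BPL part of S4-BPL. The translation commutes with the connectives and bounded quantifiers. It therefore sends the S4 principles and the rigidity axioms to their counterparts for D.

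For faithfulness, we use the canonical model theorem for quantified modal logic without the Barcan Formula (Hughes and Cresswell 1996, ch. 15), in its two-sorted form. It says that a sequent underivable in S4-BPL fails at some world of a preordered model with increasing domains, throughout which all theorems of S4-BPL hold.

Given such a model, take as new worlds the pairs $(w,a)$ with $a$ a non-empty plurality at $w$. Present at $(w,a)$ are the members and subpluralities of $a$ at $w$, and atoms are evaluated as at $w$. Put $(w,a)\le_D(w',b)$ iff $w\le w'$ and $w'\models a\preccurlyeq b$. For $\le_G$, require also that $w=w'$.

By rigidity, $\preccurlyeq$ persists along $\le$, so these are preorders with increasing domains. Unions give G-convergence. They also give (Mixed.2): if $(w,b)$ is a G-extension and $(w',c)$ a D-extension of $(w,a)$, then $(w',b\cup c)$ D-extends the former and G-extends the latter.

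Truth of $A$ at $(w,a)$ is expressed at $w$ by $[A]_a$, where we add Linnebo's clause $[\Box_DB]_a=\Box(\forall b\succcurlyeq a)[B]_b$. Stability for D is inherited from the given model. For D-inextendability, suppose $(w,a)\models(\forall v:R)\Box_DB$. Then $w\models(\forall v:R)\Box(\forall b\succcurlyeq a)[B]_b$. By (InExt) at $w$, the box can be moved to the front, which gives $(w,a)\models\Box_D(\forall v:R)B$. The remaining axioms are checked as in Lemma 3.

Finally, $(w,a)\models\varphi^\Diamond$ iff $w\models\varphi$, by induction. For the quantifiers, the G-extensions of $(w,a)$ exhaust the domains of $w$. For $\Box$, the first coordinates of its D-extensions are exactly the $w'\ge w$. Choosing $a$ large enough to contain the parameters, we obtain a countermodel to the translated sequent. ⊣

[^1]: The adjunction axiom is printed in Linnebo (2026a) with a conjunction where a disjunction is evidently intended.

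[^2]: The identity cases of (Stb) are in fact redundant. The positive one follows from Leibniz's law, and the negative one from (Stb) for membership in a singleton. Also, it makes no difference below whether (Ext) is extended to modal formulas, since in the modal models we construct, truth at a world is definable by an extensional formula.
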